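# Pricing in the Dark When the Seller's Cost Is Private

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawkins, Han and Xu determined which value function a buyer should imitate against a price-optimizing seller, assuming that he knows her production cost. We remove that assumption. For an arbitrary prior over costs, we bound the buyer's value by an explicit screening program. The bound is exact with one type, with one good, with concave costs, and whenever an optimal solution asks no type to supply every good. It is not always exact, and we give a necessary and sufficient condition for inducibility that covers all cases. We also settle their open question on convex costs by finding the exact polynomial-time guarantee.

## 1. Introduction

### 1.1 Model

Let $X\subset\mathbb R_+^d$ be closed and convex, with nonempty interior and $0\in X$. Let $\mathcal U$ be the set of concave nondecreasing functions $u:X\to\mathbb R$ with $u(0)=0$. The buyer's true value is $v\in\mathcal U$. The seller has a private type $\theta\in\Theta$, drawn from a prior $\mu$. Her cost $c_\theta$ is nondecreasing, with $c_\theta(0)=0$.

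The buyer commits to imitate some $u\in\mathcal U$. A *sale* is a pair $(x,t)$ such that, for some $p\in[0,\infty]^d$, the bundle $x$ maximizes $u(x)-p\cdot x$ and $t=p\cdot x$. An infinite price withholds a good. The seller chooses a sale maximizing $t-c_\theta(x)$.

An *outcome* is a measurable family $(x_\theta,t_\theta)\in X\times\mathbb R_+$. The function $u$ *induces* it if each $(x_\theta,t_\theta)$ is an optimal sale for type $\theta$. The buyer's value is
$$B=\sup\{\mathbb E[v(x_\theta)-t_\theta]:\text{the outcome is induced by some }u\in\mathcal U\}.$$
With one type this is the model of [1]. For a given outcome, write
$$\pi_\theta=t_\theta-c_\theta(x_\theta),\qquad H(x)=\inf_\theta\,[\pi_\theta+c_\theta(x)].$$
Where stated, we assume:

**(C)** $X$ is compact, $\Theta$ is a compact metric space, and $v$ and $(\theta,x)\mapsto c_\theta(x)$ are continuous.

For $e\ne0$, put $L_e(y)=\min\{y_k/e_k:e_k>0\}$. The *Leontief functions* are $\ell_{x,t}=t\min\{1,L_x\}$.

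### 1.2 Previous results

The main theorem of Dawkins, Han and Xu [1, Theorem 1] concerns a single known cost $c$. It states that
$$B=\sup_x\,[v(x)-S_c(x)],\qquad S_c(x)=\sup_{0\le\alpha<1}\frac{c(x)-c(\alpha x)}{1-\alpha},\tag{1}$$
and that $\ell_{x,S_c(x)}$ is optimal at a maximizer $x$. They also prove that concave pricing gives the same equilibrium, and that for concave costs $B$ is NP-hard to approximate within $d^{1-\varepsilon}$. They leave open both the case of a buyer with incomplete knowledge of the seller and the complexity for convex costs.

To my knowledge these remain the best results for this model. For finite Stackelberg games, Birmpas et al. [2] characterize the inducible outcomes when the leader's payoff is known. Chen et al. [3] let the follower first learn about that payoff by queries. Neither treats one commitment made against a distribution of leaders.

### 1.3 New results

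Let $B^*$ be the supremum of $\mathbb E[v(x_\theta)-t_\theta]$ over outcomes satisfying the *ray constraints*
$$t_\theta-c_\theta(x_\theta)\ \ge\ \alpha t_\eta-c_\theta(\alpha x_\eta)\qquad(\theta,\eta\in\Theta,\ \alpha\in[0,1]).\tag{R}$$
They say that no type prefers a pro-rata fraction of any contract. The stronger *hull constraints* are
$$\pi_\theta\ \ge\ \sum_i\lambda_it_{\eta_i}-c_\theta\Big(\sum_i\lambda_ix_{\eta_i}\Big)\qquad\Big(\text{finite sums},\ \lambda\ge0,\ \sum_i\lambda_i\le1\Big).\tag{H}$$
If all costs are concave, (H) follows from ordinary incentive compatibility and individual rationality, which are the cases $\alpha=1$ and $\alpha=0$ of (R).

The last good is a *dummy* if $X=X'\times[0,1]$ and neither $v$ nor any cost depends on it.

**Theorem 1 (main theorem).** Every inducible outcome satisfies (R). Conversely, assume (C), and let an outcome satisfy (R) and one of the following:

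- (a) those bundles $x_\theta$ that contain all $d$ goods, if there are any, lie on one ray from the origin;
- (b) the constraints (H).

Then for every $\varepsilon>0$ there are a Lipschitz $u\in\mathcal U$ and a $\delta>0$ such that, for every $\theta$, every sale within $\delta$ of optimal for $\theta$ gives the buyer at least $v(x_\theta)-t_\theta-\varepsilon$.

Hence $B\le B^*$, with equality whenever outcomes satisfying (a) or (b) approach $B^*$. In particular, $B=B^*$ if there is one type, or one good, or a dummy good, or if all costs are concave.

With one type, (R) reads $t\ge S_c(x)$, so formula (1) is a special case. Unlike the Leontief function of [1], our function needs no favorable tie-breaking by the seller. With concave costs, imitation is as powerful as committing to the best deterministic procurement mechanism.

Section 4 shows that $B<B^*$ is possible, so a side condition is needed. The next theorem has none. Given an outcome with all $\pi_\theta\ge0$, consider a trader who holds a bundle in $X$ and has three moves.

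- **Gamble.** Replace $x$ by a finitely supported random $Y\in X$ with $\mathbb EY\le x$. This includes discarding goods.
- **Buy.** Replace $\alpha y$ by $y$, where $0<\alpha\le1$, and pay $\int_\alpha^1H(ry)\,dr/r$.
- **Sell.** Replace $x_\theta$ by $\alpha x_\theta$, where $0\le\alpha\le1$, and receive $(1-\alpha)t_\theta$.

A *plan* is a finite tree of moves. Let $U(x)\in[0,\infty]$ be the supremum of expected net receipts over plans starting at $x$.

**Theorem 2 (exact criterion).** For arbitrary nondecreasing costs, an outcome is inducible if and only if all $\pi_\theta\ge0$ and $U$ is finite on $X$. In that case $U$ is the pointwise smallest function in $\mathcal U$ that induces it.

Two conclusions of [1] fail by the largest possible factor once the cost is private. Let $B_{\rm Leo}$ be the buyer's value when he is restricted to Leontief functions. Let $B_{\rm conc}$ be his value when the seller may post any price function in $\mathcal U$.

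**Theorem 3.** Under (C), with $m$ types,
$$B_{\rm Leo}\le B_{\rm conc}\le B\le m\,B_{\rm Leo}.$$
For every $m$, the ratio $B/B_{\rm conc}$ can be arbitrarily close to $m$, even with one good.

For the last result, assume (C) and $v\le1$. Let $W=\mathbb E\max_x[v(x)-c_\theta(x)]$, and suppose $0<W<1$. Let $\beta$ be the inverse of the increasing bijection $\Phi(b)=b(1+\ln(1/b))$ of $(0,1]$.

**Theorem 4.**

- (a) If $v$ is Lipschitz, the buyer can secure $\beta(W)$ in expectation with a random imitation that depends only on $v$ and $W$.
- (b) Suppose there is one convex cost $c$. From a maximizer of $v-c$, which solves a convex program, and $O(\varepsilon^{-1}\log(2/W))$ evaluations of $c$, one can compute an inducible sale with buyer surplus at least $(1-\varepsilon)\beta(W)$.
- (c) For every $\varepsilon>0$, it is NP-hard to distinguish $B=W$ from $B\le(1+\varepsilon)\beta(W)$. This holds for one explicit convex piecewise linear cost, a linear $v$, and any prescribed rational $W\in(0,1)$. Moreover, for every constant $K$, it is NP-hard to approximate $B$ within $d^K$, even for smooth convex costs.

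**Borrowed ideas.** The payment adjustment in Section 3.2 is a standard device, often attributed to Nisan; see also Madarász and Prat [4]. Theorem 2 combines Rochet's chain construction [5] with gambling in the sense of Dubins and Savage [6]. Paying the seller a share of the buyer's value, as in Theorem 4(a), is studied by Bergemann, Heumann and Morris [7]. For Stackelberg item pricing, a different problem, Böhnlein, Kratsch and Schaudt [8] prove a logarithmic guarantee and the hardness of exceeding it. Their results are analogous to Theorem 4(b) and (c).

## 2. Revenue along rays

For a concave nondecreasing $u$, define
$$R_u(x)=\lim_{\alpha\uparrow1}\frac{u(x)-u(\alpha x)}{1-\alpha}=\inf_{0\le\alpha<1}\frac{u(x)-u(\alpha x)}{1-\alpha}.$$
The following lemma is essentially in [1].

**Lemma 5.** Against $u\in\mathcal U$, the highest payment at which $x$ can be sold is $R_u(x)$. Also, $R_u(\alpha x)\ge\alpha R_u(x)$ for $\alpha\in[0,1]$.

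*Proof.* If $x$ is demanded at $p$, comparing it with $\alpha x$ gives $p\cdot x\le R_u(x)$.

Conversely, withhold the goods outside the support $S$ of $x$. On $\mathbb R_+^S$, put $\bar u(y)=\sup\{u(z):z\in X,\ z\le y\}$. This function is finite, concave and nondecreasing, and it agrees with $u$ on $X\cap\mathbb R_+^S$. The point $x$ is interior to $\mathbb R_+^S$. By the formula for directional derivatives [9, Theorem 23.4], some supergradient $p$ of $\bar u$ at $x$ has $p\cdot x=R_u(x)$. Monotonicity gives $p\ge0$.

Finally, let $\varphi(\alpha)=u(\alpha x)$. For $\alpha>0$, concavity gives $R_u(\alpha x)=\alpha\varphi'_-(\alpha)\ge\alpha\varphi'_-(1)$. Also $R_u(0)=0$. ∎

Since $H(x_\theta)\le t_\theta$, Lemma 5 shows that $u$ induces an outcome exactly when
$$R_u\le H\text{ on }X\qquad\text{and}\qquad R_u(x_\theta)\ge t_\theta\text{ for all }\theta.\tag{2}$$
In that case $\alpha t_\eta\le R_u(\alpha x_\eta)\le H(\alpha x_\eta)$. This proves the necessity of (R) in Theorem 1.

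## 3. Proof of Theorem 1

### 3.1 Implementing a finite menu

A *menu* is a finite family $(x_i,\tau_i)\in X\times\mathbb R_+$. The functions we build from menus are Lipschitz, concave and nondecreasing on all of $\mathbb R_+^d$. Against them, a large finite price can replace an infinite one.

**Lemma 6.**

(a) Suppose the bundles of a menu are nonzero and lie on one ray. Then there is a bounded Lipschitz $u\in\mathcal U$ with $R_u(x_i)\ge\tau_i$ for all $i$, such that every $x$ admits $i$ and $\alpha\in[0,1]$ with $\alpha x_i\le x$ and $R_u(x)=\alpha\tau_i$.

(b) If $T\in\mathcal U$ is Lipschitz, then $\widehat T(x)=\int_0^1T(rx)\,dr/r$ is a Lipschitz member of $\mathcal U$, and $R_{\widehat T}=T$.

*Proof.* (a) Write $x_i=r_ie$. Let $P(r)=\max\{\tau_i/r_i:r_i\ge r\}$, with $\max\emptyset=0$, and put
$$u(x)=\int_0^{L_e(x)}P(r)\,dr.$$
The function $P$ is nonnegative, nonincreasing and left-continuous. Hence $u\in\mathcal U$ and $R_u(x)=L_e(x)P(L_e(x))$. In particular $R_u(x_i)\ge\tau_i$. If $R_u(x)=0$, take $\alpha=0$. Otherwise take $i$ attaining $P(L_e(x))$ and $\alpha=L_e(x)/r_i$.

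(b) Concavity, monotonicity and the Lipschitz bound pass through the integral. Now differentiate $\widehat T(\alpha x)=\int_0^\alpha T(rx)\,dr/r$ at $\alpha=1$. ∎

For a single item, the function in (a) is $\ell_{x,\tau}$. By (2), it induces every one-type outcome with $x\ne0$ that satisfies (R). This recovers (1) and the optimality of Leontief functions without using (C).

The next lemma is the key step. We tag each bundle with a tiny amount of the goods it omits. Logarithmic terms in $u$ tell the tags apart, while adding almost nothing to the seller's revenue.

**Lemma 7.** Suppose the strictly positive bundles of a menu lie on one ray, and let $\delta>0$. Then there are bundles $\tilde x_i\in X$, arbitrarily close to $x_i$, and a Lipschitz $u\in\mathcal U$ such that:

- $R_u(\tilde x_i)\ge\tau_i$ for all $i$;
- every $x$ admits $i$ and $\alpha\in[0,1]$ with $\alpha\tilde x_i\le x$ and $R_u(x)\le\alpha\tau_i+\delta$.

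*Proof.* Put the strictly positive bundles in group $0$ and leave them unchanged. Let $u_0$ be their function from Lemma 6(a), or $0$ if the group is empty. Number the other items $1,\dots,n$, and let item $j$ alone form group $j$.

Fix a strictly positive $e\in X$. For small $\gamma>0$ and $1\le j\le n$, put
$$\tilde x_j=(1-\gamma^j)x_j+\gamma^je,\qquad u_j=\ell_{\tilde x_j,\tau_j}.$$
Choose $A$, independent of $\gamma$, so that $u_0,\dots,u_n$ take values in $[0,A-1]$.

Let $\xi_0=0\in\mathbb R^d$. For $j\ge1$, let $\xi_j$ have entry $j$ in the coordinates where $x_j$ vanishes, and $0$ elsewhere. Each such $x_j$ omits a good, so $\xi_0,\dots,\xi_n$ are distinct integer vectors. Define
$$s(x)=\left(\frac{\ln(x_k+\gamma^{n+1})}{\ln(1/\gamma)}\right)_{k=1}^d,\qquad h_j(x)=A\big(2\,\xi_j\cdot s(x)+|\xi_j|^2\big),$$
where $x_k$ here denotes the $k$th coordinate of $x$. Set
$$u=\min_{0\le j\le n}(u_j+h_j)-\text{const},$$
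with the constant chosen so that $u(0)=0$. Each $h_j$ is Lipschitz, concave and nondecreasing, so $u$ is a Lipschitz member of $\mathcal U$.

The left derivative of a finite minimum is the largest left derivative among the terms attaining it. Thus
$$R_u(x)=\max\{R_{u_j}(x)+R_{h_j}(x):j\text{ attains the minimum at }x\}.\tag{3}$$
Direct differentiation gives $0\le R_{h_j}\le 2And/\ln(1/\gamma)$, which is at most $\delta$ for small $\gamma$. Together with (3) and Lemma 6(a), this proves the second claim.

Now let $\tilde x$ be a bundle of group $j$. As $\gamma\to0$, we have $s(\tilde x)\to-\xi_j$. Hence, for $l\ne j$,
$$h_l(\tilde x)-h_j(\tilde x)\ \longrightarrow\ A|\xi_l-\xi_j|^2\ \ge\ A.$$
Since $u_j-u_l\le A-1$, term $j$ attains the minimum at $\tilde x$ for small $\gamma$. The first claim follows from (3) and Lemma 6(a). ∎

### 3.2 Arbitrary priors and arbitrary tie-breaking

Let the outcome be as in Theorem 1, and put $g_\theta=v(x_\theta)-t_\theta$. Applying (R) with $\alpha=1$ and one fixed $\theta$ shows that the payments are bounded. So $|g_\theta|\le G$ for some $G$.

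Fix $\kappa\in(0,1)$ with $\kappa(G+8)\le\varepsilon$, and put
$$\delta=\kappa^2,\qquad \tau_\theta=t_\theta+\kappa g_\theta\ge0.$$
By boundedness and uniform continuity, there is a finite $I\subset\Theta$ such that every $\theta$ has a representative $i\in I$ with
$$|\tau_i-\tau_\theta|\le\delta,\qquad |c_\theta(x_i)-c_\theta(x_\theta)|\le\delta.$$

In case (b), let $\Lambda=\{\lambda\in\mathbb R_+^I:\sum_i\lambda_i\le1\}$. In case (a), let $\Lambda$ consist of the vectors in this set with at most one nonzero entry. Write $x_\lambda=\sum_i\lambda_ix_i$, and define $t_\lambda,\tau_\lambda,g_\lambda,\tilde x_\lambda$ in the same way. In both cases,
$$t_\lambda-c_\theta(x_\lambda)\le\pi_\theta\qquad(\lambda\in\Lambda,\ \theta\in\Theta).\tag{4}$$

There are bundles $\tilde x_i$ arbitrarily close to $x_i$ and a Lipschitz $u\in\mathcal U$ such that $R_u(\tilde x_i)\ge\tau_i$ and
$$\text{every }x\text{ admits }\lambda\in\Lambda\text{ with }\tilde x_\lambda\le x\text{ and }R_u(x)\le\tau_\lambda+\delta.\tag{5}$$
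In case (a), this is Lemma 7. In case (b), choose nonzero $\tilde x_i$ and put $T(x)=\max\{\tau_\lambda:\lambda\in\Lambda,\ \tilde x_\lambda\le x\}$. This linear-programming value is a piecewise linear member of $\mathcal U$, and $u=\widehat T$ works by Lemma 6(b).

Take the $\tilde x_i$ so close to the $x_i$ that $v$ and every $c_\theta$ differ by at most $\delta$ between $x_\lambda$ and $\tilde x_\lambda$, for all $\lambda\in\Lambda$.

Let $(x,t)$ be a sale within $\delta$ of optimal for $\theta$. Comparing it with the sale of the representative's bundle $\tilde x_i$ gives
$$t-c_\theta(x)\ \ge\ \tau_i-c_\theta(\tilde x_i)-\delta\ \ge\ \pi_\theta+\kappa g_\theta-4\delta.$$
On the other hand, take $\lambda$ from (5). Monotonicity of $c_\theta$ and (4) give
$$t-c_\theta(x)\ \le\ \tau_\lambda+\delta-c_\theta(\tilde x_\lambda)\ \le\ \pi_\theta+\kappa g_\lambda+2\delta.$$
Therefore $g_\lambda\ge g_\theta-6\kappa$. Since $v$ is concave and nondecreasing with $v(0)=0$,
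$$v(x)-t\ \ge\ \sum_i\lambda_iv(x_i)-\tau_\lambda-2\delta\ =\ (1-\kappa)g_\lambda-2\delta\ \ge\ g_\theta-\kappa(G+8).$$
This is the required guarantee.

Finally, $R_u$ is an infimum of continuous functions, so it is upper semicontinuous. The set of pairs $(\theta,x)$ with $x$ optimal for $\theta$ is therefore compact with nonempty sections, and it has a Borel selection. So $u$ induces an outcome worth at least $\mathbb Eg_\theta-\varepsilon$.

Condition (a) is automatic with one type or one good. With a dummy good, it holds after setting that coordinate to zero in every bundle. With concave costs, (R) implies (H). ∎

### 3.3 An explicit formula for an unknown cost scale

Let $c_\theta=\theta c$, where $\theta\in[\theta_0,\theta_1]\subset(0,\infty)$ has distribution $F$ and positive density $f$. Suppose $c=C\circ N$, where:

- $N$ is continuous, nondecreasing and homogeneous of degree one;
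- $C$ is convex, strictly increasing and continuously differentiable, with $C(0)=0$.

This covers smooth increasing convex costs of one good, and costs homogeneous of degree at least one in any dimension. Put $D(r)=rC'(r)-C(r)$. This is the Bregman divergence that gives the seller's profit in [1].

**Corollary 8.** Assume (C). If $d=1$ or there is a dummy good, then
$$B=\sup\left\{\mathbb E\Big[v(x_\theta)-\Big(\theta+\frac{F(\theta)}{f(\theta)}\Big)c(x_\theta)\Big]-\sup_\theta\Big[\theta D(N(x_\theta))-\int_\theta^{\theta_1}c(x_s)\,ds\Big]\right\},$$
where the outer supremum is over allocations with $c(x_\theta)$ nonincreasing.

*Proof.* Put $r_\theta=N(x_\theta)$. By the standard envelope characterization [10], the constraints (R) with $\alpha=1$ hold exactly when $r_\theta$ is nonincreasing and $\pi_\theta=\pi_{\theta_1}+\int_\theta^{\theta_1}C(r_s)\,ds$. Taking $\eta=\theta$ and $\alpha\uparrow1$ in (R) gives
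$$\pi_\theta\ge\theta D(r_\theta).\tag{6}$$

Conversely, these conditions imply (R). Regard $H$ as the function $H(r)=\min_s[\pi_s+sC(r)]\ge0$. Since $H(r_\eta)=t_\eta$, it suffices to show that $H(r)/r$ is nonincreasing on $(0,r_\eta]$.

Fix $r$ in this interval, and let $\theta=\sup\{s:r_s\ge r\}$. The function $s\mapsto\pi_s+sC(r)$ has derivative $C(r)-C(r_s)$ almost everywhere, so it is minimized at $\theta$. Since $D$ is nondecreasing and $\pi$ is continuous, (6) gives $\pi_\theta\ge\theta D(r)$.

Thus $y\mapsto(\pi_\theta+\theta C(y))/y$ touches $H(y)/y$ from above at $r$, with derivative $(\theta D(r)-\pi_\theta)/r^2\le0$. The locally Lipschitz function $H(y)/y$ therefore has nonpositive derivative almost everywhere, as required.

The least $\pi_{\theta_1}$ allowed by (6) is the inner supremum in the statement. Fubini's theorem and Theorem 1 give the formula. ∎

## 4. Proof of Theorem 2, and an example

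For $u\in\mathcal U$, the first condition in (2) is equivalent to
$$u(\alpha y)\ge u(y)-\int_\alpha^1H(ry)\,\frac{dr}r\qquad(y\in X,\ 0<\alpha\le1).\tag{7}$$
In one direction, use $u(y)-u(\alpha y)=\int_\alpha^1R_u(ry)\,dr/r$. In the other, bound the integral by $H(y)\ln(1/\alpha)$, divide by $1-\alpha$, and let $\alpha\uparrow1$.

By the infimum formula for $R_u$, the second condition in (2) is equivalent to
$$u(x_\theta)\ge u(\alpha x_\theta)+(1-\alpha)t_\theta\qquad(\theta\in\Theta,\ 0\le\alpha\le1).\tag{8}$$
Concavity and monotonicity together are equivalent to
$$u(x)\ge\mathbb Eu(Y)\quad\text{for all finitely supported }Y\text{ with }\mathbb EY\le x.\tag{9}$$

Suppose $u$ induces the outcome. Then all $\pi_\theta\ge0$ by (R). By (7)–(9), no move increases the expectation of cash plus $u(\text{holding})$. Since $u\ge0$, every plan from $x$ earns at most $u(x)$. Hence $U\le u<\infty$.

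Conversely, suppose all $\pi_\theta\ge0$ and $U$ is finite. Making one move and then following nearly optimal plans shows that $U$ satisfies (7)–(9). Also $U(0)=0$, because a profitable plan from $0$ could be repeated arbitrarily often, discarding all goods between repetitions. So $U\in\mathcal U$, and $U$ satisfies (2). ∎

**Example with $B<B^*$.** Let $X=[0,3]^2$ and $v(y,z)=y+z$. Take two equally likely types with convex costs
$$c_1(y,z)=\tfrac12\max\{y,z\}+\tfrac54(z-1)_+,\qquad c_2(y,z)=c_1(z,y).$$
The unique maximizers of $v-c_1$ and $v-c_2$ are $(3,1)$ and $(1,3)$, and both maxima equal $5/2$. Paying $3/2$ for each of these bundles satisfies (R) with $\pi_1=\pi_2=0$. Hence $B^*=5/2$. Any sequence of outcomes satisfying (R) whose values tend to $5/2$ must converge to this outcome.

For this outcome $H(r,r)=r/2+\frac54(r-1)_+$. Starting from the midpoint $(2,2)$, a trader can proceed as follows.

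1. Gamble onto $(3,1)$ or $(1,3)$.
2. Sell down to the fraction $1/20$, receiving $1.425$.
3. Discard down to $(1/20,1/20)$.
4. Buy back $(2,2)$, paying $\int_{1/20}^2H(r,r)\,dr/r=0.975+\frac54(1-\ln2)<1.36$.

This cycle is strictly profitable. For a nearby outcome, start at the midpoint of its two bundles and discard onto the ray through that midpoint. The profit varies continuously, so it stays positive. By Theorem 2, no nearby outcome is inducible, and so $B<5/2$.

By Theorem 1, adding a dummy good raises $B$ to $5/2$. A good with no value and no cost can therefore strictly help the buyer.

## 5. Proof of Theorem 3

**The inequalities.** Under concave pricing, the seller can collect at most $u(x)$ for $x$, and she collects exactly that by posting $u$. An outcome induced in this way has $u(x_\theta)=t_\theta$ and $u\le H$. By concavity it satisfies (H), so Theorem 1 gives $B_{\rm conc}\le B$.

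Against $\ell_{x,t}$, the seller's best profit is $\max_{\alpha\in[0,1]}[\alpha t-c_\theta(\alpha x)]$ under either pricing class. Hence $B_{\rm Leo}\le B_{\rm conc}$.

Given an inducible outcome of positive value, choose $\theta$ maximizing $\mu(\theta)(v(x_\theta)-t_\theta)$, and imitate $\ell_{x_\theta,t_\theta}$. By (R), selling all of $x_\theta$ is optimal for $\theta$. Every other type optimally sells some fraction $\alpha$. This gives the buyer $v(\alpha x_\theta)-\alpha t_\theta\ge\alpha(v(x_\theta)-t_\theta)\ge0$. Hence $B\le mB_{\rm Leo}$.

**Tightness.** Let $X=[0,2]$, $v(x)=\min\{2x,1+x\}$ and $K\ge3$. Put $z_i=K^{i-m}$ for $0\le i\le m$. For $1\le i\le m$, put $b_i=z_{i-1}$ and
$$f_i(x)=\begin{cases}0,&x\le1+z_{i-1},\\ b_i\min\{1,\log_K((x-1)/z_{i-1})\},&x>1+z_{i-1}.\end{cases}$$
Type $i$ has cost $c_i=v-f_i$ and probability $1/(Zb_i)$, where $Z=\sum_i1/b_i$. The costs are nondecreasing because $f_i'\le1/\ln K<1$.

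Consider the outcome $x_j=1+z_j$, $t_j=v(x_j)-b_j$, in which all profits are zero. Condition (R) asks that $yt_j/x_j\le c_i(y)$ for all $i$ and all $y\le x_j$. For $y\le1$, this holds because $t_j/x_j\le2$. For $1\le y\le x_j$, we have $f_i(y)\le b_j$ for every $i$, so
$$yt_j/x_j=y+(y/x_j)(1-b_j)\le v(y)-b_j\le c_i(y).$$
Theorem 1 therefore gives $B\ge m/Z$.

Now consider concave pricing against any $u\in\mathcal U$. The buyer's surplus $\Delta=v-u$ is convex on $[1,2]$. Type $i$ chooses $y_i$ maximizing $f_i-\Delta$, and her profit is nonnegative. Hence $\Delta(y_i)\le f_i(y_i)\le b_i$. In particular, $\Delta(y_i)>0$ forces $y_i>1$.

We may assume some type gives positive surplus. Let $j$ be the least such type, and let $i>j$ be another.

- If $y_i\le y_j$, then optimality of $y_i$ and monotonicity of $f_i$ give $\Delta(y_i)\le\Delta(y_j)\le b_j$.
- If $y_i>y_j$, then optimality gives $\Delta'_-(y_i)\le(f_i)'_-(y_i)\le b_i/((y_i-1)\ln K)$. By convexity, $\Delta(y_i)\le\Delta(y_j)+(y_i-y_j)\Delta'_-(y_i)\le b_j+b_i/\ln K$.

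Summing over $i\ge j$ with weights $1/(Zb_i)$ gives
$$B_{\rm conc}\le\frac1Z\Big(\frac K{K-1}+\frac m{\ln K}\Big).$$
Letting $K\to\infty$ completes the proof. ∎

## 6. Proof of Theorem 4

### Part (a)

Write $\beta=\beta(W)$. Draw $\lambda\in[0,1-\beta]$ with density $1/((1-\lambda)\ln(1/\beta))$, and imitate $\lambda\widehat v$. By Lemma 6(b), the seller's profit is
$$\Pi_\theta(\lambda)=\max_x[\lambda v(x)-c_\theta(x)].$$
This function is convex and vanishes at $0$. For any maximizer $x$, the number $v(x)$ is a subgradient at $\lambda$. So the buyer receives at least $(1-\lambda)(\Pi_\theta)'_-(\lambda)$. Since $v\le1$, his expected surplus is at least
$$\frac{\mathbb E\,\Pi_\theta(1-\beta)}{\ln(1/\beta)}\ \ge\ \frac{W-\beta}{\ln(1/\beta)}\ =\ \beta.$$

### Part (b)

Let $x$ maximize $v-c$. Put $G(\alpha)=c(\alpha x)$ and $h(\alpha)=v(x)-G'_-(\alpha)$. Then $h$ is nonincreasing, $h\le1$ and $\int_0^1h=W$.

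Since $\int_0^1\min\{1,\beta/\alpha\}\,d\alpha=W$, some $\alpha^*$ satisfies $\alpha^*h(\alpha^*)\ge\beta$. Moreover $\alpha^*\ge\beta\ge W^2/4$, because $\Phi(b)\le2\sqrt b$.

Let $\alpha_j=(1-\varepsilon)^j$, and let $\sigma_j$ be the slope of $G$ between $\alpha_{j+1}$ and $\alpha_j$. By convexity,
$$S_c(\alpha_{j+1}x)=\alpha_{j+1}G'_-(\alpha_{j+1})\le\alpha_{j+1}\sigma_j.$$
So the sale $(\alpha_{j+1}x,\alpha_{j+1}\sigma_j)$ is inducible. Its surplus is at least $\alpha_{j+1}(v(x)-\sigma_j)\ge\alpha_{j+1}h(\alpha_j)$.

When $(1-\varepsilon)\alpha^*<\alpha_j\le\alpha^*$, this is at least $(1-\varepsilon)^2\beta$. Such a $j$ occurs among the first $O(\varepsilon^{-1}\log(2/W))$ indices. Output the index maximizing $\alpha_{j+1}(v(x)-\sigma_j)$ among these, and rescale $\varepsilon$.

### Part (c)

We use the hardness of Label Cover [11, 12]. An instance consists of a bipartite graph $(I,J,E)$, alphabets $\Sigma,\Sigma'$, and maps $\sigma_{ij}:\Sigma\to\Sigma'$ for $ij\in E$. A labeling satisfies the edge $ij$ if $\sigma_{ij}$ maps the label of $i$ to the label of $j$. For every $\delta>0$, it is NP-hard to distinguish instances where all edges can be satisfied from those where at most a $\delta$ fraction can.

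Fix a rational $\varepsilon\in(0,1)$. Put $\rho=1+\varepsilon$ and $\delta=(\varepsilon/\rho)^2$. Let $w\in(0,1)$ be the prescribed welfare.

**A one-dimensional cost.** Let $n$ be the largest integer with $\rho^{-n}(1+n\varepsilon)\ge w$, and put $b=\rho^{-n}$. Then $1\le n=O_\varepsilon(\log(2/w))$. Also
$$\Phi(b/\rho)\le\rho^{-n-1}(1+(n+1)\varepsilon)<w,$$
so $b<\rho\beta(w)$. On $[0,1]$ define
$$Q(z)=\min\Big\{w,\ \min_{0\le k\le n}(\rho^{-k}z+k\varepsilon b)\Big\},\qquad C(z)=z-Q(z).$$
Line $k$ lies at or below line $k+1$ exactly when $z\le b\rho^{k+1}$. It follows that $C$ is convex and nondecreasing, with $C(0)=0$ and $C(1)=1-w$, and that
$$zQ'_-(z)\le\rho b\qquad(0<z\le1).\tag{10}$$
Using line $k=1$, we also get
$$C(z)\ge z-z/\rho-\varepsilon b\ge\delta z\qquad(z\ge\rho^2b).\tag{11}$$

**The instance.** The goods are the pairs $(i,a)\in I\times\Sigma$. Define
$$z(x)=\max_i\sum_ax_{ia},\qquad X=\{x\ge0:z(x)\le1\},\qquad v(x)=\frac1{|I|}\sum_{i,a}x_{ia},$$
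$$g(x)=\frac1{|E|}\sum_{j\in J}\ \max_{a'\in\Sigma'}\ \sum_{i:\,ij\in E}\ \sum_{a:\,\sigma_{ij}(a)=a'}x_{ia},$$
$$c(x)=\max\{C(z(x)),\ (1-w)g(x)\}.$$
The cost is convex, nondecreasing and piecewise linear, and $v,g\le z$. Hence $v-c\le Q(z)\le w$. Equality holds at the indicator vector of any labeling of $I$, so $W=w$.

**Completeness.** Suppose some labeling satisfies every edge, and let $x$ be the indicator vector of its restriction to $I$. Then $v(x)=z(x)=g(x)=1$. Convexity gives $C(\alpha)\le(1-w)\alpha$, so $c(\alpha x)=(1-w)\alpha$. Thus $S_c(x)=1-w$, and (1) gives $B=w$.

**Soundness.** Suppose every labeling satisfies at most a $\delta$ fraction of the edges. The vertices of $X$ are the partial labelings of $I$, so $g\le\delta$ at each vertex. By convexity and homogeneity, $g\le\delta z$ on $X$.

If $z(x)\le\rho^2b$, then $v(x)-S_c(x)\le\rho^2b$. Otherwise, (11) gives $c(\alpha x)=C(\alpha z(x))$ for all $\alpha\le1$ near $1$. Then, by (10),
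$$v(x)-S_c(x)\le z(x)-z(x)C'_-(z(x))\le\rho b.$$
Hence $B\le\rho^2b<\rho^3\beta(w)$. Rescaling $\varepsilon$ proves the first assertion.

**Polynomial factors.** The reduction takes time polynomial in the Label Cover instance and the bit length of $w$, and $d$ does not depend on $w$. The gap is at least
$$\rho^{-3}w/\beta(w)\ge\rho^{-3}\ln(1/w).$$
Taking $w=2^{-d^{K+1}}$, with $K$ an integer, makes it exceed $d^K$ for large $d$.

**Smooth costs.** The cost $c$ is built from nondecreasing affine functions by nonnegative combinations and maxima. Replace each maximum by a log-sum-exp at small temperature, and subtract the value at $0$. This gives a smooth, convex, nondecreasing $\tilde c$ with $\tilde c(0)=0$ and $|\tilde c-c|\le\gamma$. Its description length is polynomial in that of $c$ and in $\log(1/\gamma)$.

For $0<\alpha<1$, convexity gives
$$S_{\tilde c}(\alpha x)\le\alpha\,\frac{\tilde c(x)-\tilde c(\alpha x)}{1-\alpha}\le\alpha S_c(x)+\frac{2\gamma}{1-\alpha}.$$
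Hence $B(\tilde c)\ge\alpha B(c)-2\gamma/(1-\alpha)$, and the same holds with the two costs exchanged. Take $\alpha=1-\varepsilon$ and $\gamma=\varepsilon^2w^2/4\le\varepsilon^2\beta(w)$. For small $\varepsilon$, the gap changes by a factor $1+O(\varepsilon)$. ∎
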